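\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmq}{Q-Linearization Theorem}
\newtheorem*{thml}{Linearization Theorem}
\newtheorem*{thms}{Stable Manifold Theorem}
\newtheorem*{thmc}{Center Manifold Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bfC}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\loc}{\operatorname{loc}}

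\title[Sharp Conditions Along Regular Orbits]{Sharp Conditions for Quasi-Linearization and Invariant Manifolds of Surface Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crovisier, Lyubich, Pujals and Yang constructed charts along any regular orbit of a surface diffeomorphism in which the map is a nearly linear skew product. They assumed two bunching inequalities. We show that the first can be dropped, and we replace the second by an inequality that is also necessary when the marginal exponent is small. For $C^\infty$ maps, we make the dynamics exactly linear, with no bunching or non-resonance assumption. We also find, for all values of the parameters, the exact conditions for a stable manifold of bounded geometry and for a canonical jet of the center manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

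Pesin theory \cite{Pe} describes the dynamics near almost every orbit of an invariant measure by means of charts of slowly decaying size. When no measure is available, one assumes explicit inequalities along a single orbit, and the question becomes how much fluctuation these inequalities may allow. For surfaces, this was studied by Holland and Luzzatto \cite{HL}, by Crovisier and Pujals \cite{CP}, and most fully by Crovisier, Lyubich, Pujals and Yang \cite{CLPY}; see \cite{ClP} for another approach. Here we give sharp forms of the three main statements of \cite{CLPY}.

We use the notion of regularity of that paper. Let $F$ be a diffeomorphism between open subsets of $\bbR^2$, and let $E_p$ be a tangent direction at a point $p$. Write $p_m := F^m(p)$, $E_{p_m} := DF^m(E_p)$,
$$
b_m := \|DF^m|_{E_p}\| \qquad\text{and}\qquad d_m := b_m^2/\Jac_pF^m .
$$
Let $\lambda, \rho, \epsilon \in (0,1)$, $L \geq 1$ and $0 \leq M, N \leq \infty$. The point $p$ is {\it $(M,N)$-times regular along $E_p$} if, for $-M \leq m \leq N$,
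\begin{equation}\label{eq.reg}
L^{-1}\lambda^{m+\epsilon|m|} \leq b_m \leq L\lambda^{m-\epsilon|m|}
\quad\text{and}\quad
L^{-1}\rho^{m+\epsilon|m|} \leq d_m \leq L\rho^{m-\epsilon|m|}.
\end{equation}
We call $\epsilon$ the {\it marginal exponent}, and put $\theta := \log\lambda/\log\rho$.

The central result of \cite{CLPY}, Theorem 6.1 there, concerns a $C^{r+1}$ map and assumes
\begin{equation}\label{eq.old}
\rho^{(r+1)-\epsilon(r+3)} < \lambda^{(1+\epsilon)r}
\qquad\text{and}\qquad
\lambda^{(1-\epsilon)(r+1)} < \rho^{r+\epsilon(2-r)}.
\end{equation}
It provides a {\it Q-linearization}: a sequence of $C^r$ charts, on slowly shrinking neighborhoods of the points $p_m$, in which $F$ is a nearly linear map $(f_m(x), e_m(x,y))$. For small $\epsilon$, the assumption confines $\theta$ to the interval $(\frac{r}{r+1}, \frac{r+1}{r})$. Our main result replaces this interval by the half-line $(\frac{r-1}{r}, \infty)$, and shows that one cannot go further. The precise statements are Theorems \ref{charts} and \ref{sharp q}.

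\begin{thmq}
Let $F$ be $C^{r+1}$, and suppose
\begin{equation}\label{Q}\tag{Q}
\lambda^{(1-\epsilon)r} \leq \rho^{r-1+\epsilon(r+1)}.
\end{equation}
Then a regular orbit has $C^r$ charts, on neighborhoods of radius at least a uniform multiple of $L^{-6}\rho^{4\epsilon|m|}\lambda^{2\epsilon|m|}$, in which $F$ takes the form
$$
(x,y) \mapsto \big(\alpha_m x,\ \beta_m y + O(|y|^{r+1})\big).
$$
If \eqref{Q} fails and $\epsilon \leq \frac1{40}\min\{1,\theta^2\}$, then uniformly bounded Q-linearizations do not exist in general, even in the weaker sense of \cite{CLPY}.
\end{thmq}

Thus the obstruction comes only from the finite smoothness of $F$. For smooth maps, it disappears together with the whole nonlinear part.

\begin{thml}
Let $F$ be $C^\infty$, and suppose
\begin{equation}\label{S}\tag{S}
\lambda^{1-\epsilon} \leq \rho^{2\epsilon}.
\end{equation}
Then for every $r$, a regular orbit has $C^r$ charts, on neighborhoods as above, in which $F$ is linear and diagonal.
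\end{thml}

For any $\lambda$ and $\rho$, condition \eqref{S} holds once $\epsilon$ is small. In particular, resonant saddles and orbits with a zero exponent are covered. This does not conflict with the classical obstructions, since the charts depend on $m$ even when $p$ is fixed.

The next two results are made precise in Theorems \ref{stable}, \ref{center}, \ref{sharp s} and \ref{sharp c}.

\begin{thms}
Let $F$ be $C^s$ with $s \geq 2$, and let $N = \infty$. If \eqref{S} holds, then $p$ has a unique $C^s$ strong stable manifold, with bounded geometry at scale $L^{-3}$. If \eqref{S} fails, then $p$ need not lie in the interior of any $C^2$ local stable curve, even for a $C^\infty$ map.
\end{thms}

\begin{thmc}
Let $F$ be $C^{r+1}$, and let $M = \infty$. For all values of the parameters, $p$ has a $C^r$ center manifold of bounded geometry. If
\begin{equation}\label{C}\tag{C}
\rho^{r-\epsilon(3r-2)} \leq \lambda^{(1+\epsilon)(r-1)},
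\end{equation}
then its $r$-jet at $p$ is canonical: it attracts, at a uniform exponential rate, the jets of curves pushed forward from $p_{-n}$. If \eqref{C} fails, then such jets admit no uniform bound.
\end{thmc}

For $\rho = \lambda$, the admissible marginal exponents compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & \cite{CLPY} & \cite[Theorem 5]{CP} & this paper\\ \hline
Q-linearization & $\epsilon < \frac1{2r+3}$ & & $\epsilon \leq \frac1{2r+1}$\\
stable manifold & $\epsilon < \frac1{13}$ & $\epsilon < \frac15$ & $\epsilon \leq \frac13$\\
center jet & $\epsilon < \frac1{11r+2}$ & & $\epsilon \leq \frac1{4r-3}$
\end{tabular}
\end{center}
In general, the condition of \cite{CP} reads $\lambda^{1-3\epsilon} < \rho^{2\epsilon}$, and gives a $C^1$ curve. The center manifold theorem of \cite{CLPY} is restricted to $\rho = \lambda$. It expresses uniqueness of the jet through test curves at $p$ rather than through pushed-forward curves.

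\begin{rem}
Condition \eqref{eq.old} implies \eqref{Q} when $\lambda \leq \rho$ or $\epsilon \leq 1/(2r^2+1)$, but not always. The term $\epsilon(2-r)$ appears to be a slip. The section theorem used in \cite{CLPY} requires $\epsilon(3r+2)$ in its place, and the corrected inequality does imply \eqref{Q}. Some correction is needed: for $r = 10$, $\epsilon = 1/50$ and $\lambda = \rho^{0.92}$, condition \eqref{eq.old} holds, while Theorem \ref{sharp q} rules out the charts.
\end{rem}

Two questions are left open. We prove that \eqref{Q} is necessary only for $\epsilon \leq \frac1{40}\min\{1,\theta^2\}$. Some requirement that the neighborhoods shrink slowly is unavoidable, since on rapidly shrinking ones any orbit is linearized by transporting a single chart. We also make no claim of optimality for the powers of $L$, or for the number of derivatives used in exact linearization.

Several ingredients come from earlier work. The rescaling to constant multipliers is that of \cite{CLPY}, and its version with Lyapunov norms is in \cite{CP}. Absorbing resonant terms into slowly growing coefficients goes back to Lyapunov's first method \cite{Ly}. Flattening along an invariant manifold and then summing along orbits is the usual route to Sternberg's theorem \cite{Ste}; the resulting loss of derivatives at a planar fixed point was studied by Stowe \cite{Sto}. Non-stationary normal forms were developed on stable manifolds in \cite{GK} and \cite{KS}, and Tsujii \cite{Ts} recently extended them to normal jets along these manifolds. Those normal forms are polynomial and essentially unique, whereas ours hold on open sets and are not canonical. A nonautonomous Takens theorem under non-resonance conditions is proved in \cite{DTZ}.

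Our argument rests on three observations. First, after rescaling, each multiplier of the conjugacy equation is larger in the future than in the past, so the equation is always solvable. Second, the rescaled maps have exponentially small high derivatives, and this gain survives if the Taylor polynomial is linearized first. Third, the bound on $DF^{\pm1}$ gives a further small gain, which settles the cases of equality.

\section{Linear Normalization}\label{sec.lin}

In this section, we make the derivative along a regular orbit diagonal and constant on each half of the orbit. We then record the effect on the nonlinear terms.

Fix an integer $s \geq 2$. Let $F$ be $C^s$, and let $p$ be $(M,N)$-times regular. Let $\bfC \geq 2$ be such that, for $-M \leq m < N$, the map $F$ is defined on the disc $\bbD_{p_m}(1/\bfC)$, with $\|DF\|_{C^{s-1}} \leq \bfC$ there and $\|(D_{p_m}F)^{-1}\| \leq \bfC$. A constant is {\it uniform} if it depends only on $\bfC, s, \lambda, \rho, \epsilon$. The letter $C$ denotes such constants.

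At $p_m$, take orthonormal coordinates in which $E_{p_m}$ is vertical, and let $T_m$ denote $F$ in these coordinates. For $m \geq N$ or $m < -M$, put $T_m := \diag(\lambda/\rho, \lambda)$, increasing $\bfC$ if needed. Then \eqref{eq.reg} holds for all $m \in \bbZ$. With $a_m := b_m/d_m$ and suitable orientations of the axes,
$$
D_0T_m = \begin{bmatrix} a_{m+1}/a_m & 0\\ c_m & b_{m+1}/b_m\end{bmatrix}.
$$

\begin{lem}\label{gain}
Let $\Sigma_m := \sum_{i \leq m} 1/d_i$. There is a uniform $\vartheta \in (0,1)$ such that
$$
\Sigma_m \leq CL\rho^{-m-\epsilon|m|}
\qquad\text{and}\qquad
d_m\Sigma_m \leq CL^2\rho^{-2\epsilon(1-\vartheta)|m|}.
$$
\end{lem}

\begin{proof}
For $i \leq m$, \eqref{eq.reg} gives $1/d_i \leq L\rho^{-m-\epsilon|m|}\rho^{(1-\epsilon)(m-i)}$. This proves the first bound, and gives $d_m/d_i \leq L^2\rho^{-2\epsilon|m|}\rho^{(1-\epsilon)(m-i)}$. We also have $d_m/d_i \leq \bfC^{2(m-i)}$. Choose $\vartheta$ with $\bfC^{2\vartheta}\rho^{(1-\epsilon)(1-\vartheta)} < 1$. Take the geometric mean of the last two bounds with weights $1-\vartheta$ and $\vartheta$, and sum over $i$.
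\end{proof}

Let $0 < \gamma \leq 2\epsilon\vartheta/(3s)$, and define
$$
\omega := \rho^{2\epsilon-\gamma},\qquad
\beta_\pm := \lambda^{1\mp\epsilon}\omega^{\mp1},\qquad
\rho_\pm := \rho^{1\pm(\epsilon-\gamma)},\qquad
\alpha_\pm := \beta_\pm/\rho_\pm.
$$
For these quantities, a subscript $m$ means $+$ if $m \geq 0$ and $-$ if $m < 0$. Put $A_m := \diag(\alpha_m, \beta_m)$.

\begin{lem}\label{mult}
Consider a {\it multiplier of degree $l \geq 2$}, that is, $\mu_\pm = \alpha_\pm^i\beta_\pm^{l-i}/\nu_\pm$ with $0 \leq i \leq l$ and $\nu \in \{\alpha, \beta\}$. Let $\eta \in \{1, \omega^{l-2}\}$. Then
$$
\mu_-/\eta < \mu_+\eta .
$$
For all $\gamma$ outside a countable set, neither side equals $1$, for any $l, i, \nu, \eta$.
\end{lem}

\begin{proof}
We have $\mu_\pm = \beta_\pm^{l-1}\rho_\pm^{-e}$, where $e \in \{i-1, i\}$, so $e \geq -1$. Hence
$$
\mu_+/\mu_- = (\lambda^\epsilon\omega)^{-2(l-1)}\rho^{-2(\epsilon-\gamma)e}
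\geq \omega^{-2(l-2)}\rho^{-2\epsilon} > \eta^{-2}.
$$
As functions of $\gamma$, the two sides are multiples of $\rho^{\mp k\gamma}$. Here $k = l-1+e$ if $\eta = 1$, and $k = 1+e$ if $\eta = \omega^{l-2}$. So $k \neq 0$ unless $e = -1$ and $\eta = \omega^{l-2}$. In that case, $\mu_+\eta = \lambda^{(1-\epsilon)(l-1)}\rho^{1-\epsilon} < 1$.
\end{proof}

Fix such a $\gamma$, which is then a uniform constant. Let
$$
\hat b_m := \lambda^{m-\epsilon|m|}\omega^{-|m|},\qquad
\hat d_m := \rho^{m+(\epsilon-\gamma)|m|},\qquad
\hat a_m := \hat b_m/\hat d_m.
$$
The ratios of consecutive terms are $\beta_m$, $\rho_m$ and $\alpha_m$. Set
$$
u_m := \Sigma_m\hat d_m/L,\qquad v_m := Ld_m/\hat d_m,\qquad w_m := L^{-3}b_m/\hat b_m.
$$
By \eqref{eq.reg} and Lemma \ref{gain},
\begin{equation}\label{eq.uvw}
\begin{gathered}
1/v_m \leq u_m \leq C\rho^{-\gamma|m|},\qquad v_m \leq L^2\omega^{-|m|},\\
L^{-4}\lambda^{2\epsilon|m|}\omega^{|m|} \leq w_m \leq L^{-2}\omega^{|m|}.
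\end{gathered}
\end{equation}

\begin{prop}\label{linear}
There are linear maps $Z_m$, with
$$
Z_m^{-1} = w_m\begin{bmatrix} 1/v_m & 0\\ \tau_m & 1\end{bmatrix}
\qquad\text{and}\qquad |\tau_m| \leq Cu_m,
$$
that have the following properties.
\begin{enumerate}[i)]
\item We have $\|Z_m^{-1}\| \leq C$, $\ \|Z_m\| \leq CL^6\rho^{-4\epsilon|m|}\lambda^{-2\epsilon|m|}$, and \\ $\|Z_m\|\,\|Z_m^{-1}\| \leq CL^2\omega^{-|m|}$.
\item The map $G_m := Z_{m+1}\circ T_m\circ Z_m^{-1}$ is defined on a disc of uniform radius, $D_0G_m = A_m$, and
$$
(1+u_m)^{2s-1}\|D^jG_m\| \leq C\omega^{(j-2)|m|} \qquad\text{for } 2 \leq j \leq s.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $t_m := \sum_{i<m} c_ia_i/b_{i+1}$, so that $|t_m| \leq \bfC^2\Sigma_m$. The sequences $\xi_m := (a_m, b_mt_m)$ and $\zeta_m := (0, b_m)$ are orbits of the linear maps $D_0T_m$. Define
$$
Z_m^{-1}(x,y) := L^{-4}x\,\xi_m/\hat a_m + L^{-3}y\,\zeta_m/\hat b_m.
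$$
This matrix has the stated form, and $Z_{m+1}D_0T_mZ_m^{-1} = A_m$. In particular, $\|Z_{m+1}\| \leq C\|Z_m\|$. Moreover,
$$
\|Z_m^{-1}\| \leq Cw_m(1+u_m)
\qquad\text{and}\qquad
\|Z_m\| \leq Cv_m(1+u_m)/w_m.
$$
Since $u_mv_m = d_m\Sigma_m$ and $3s\gamma \leq 2\epsilon\vartheta$, Lemma \ref{gain} and \eqref{eq.uvw} give
$$
v_m(1+u_m)^{3s} \leq C\big(v_m + d_m\Sigma_m u_m^{3s-1}\big) \leq CL^2\omega^{-|m|}.
$$
Part i) follows. So does part ii), because
$$
\|D^jG_m\| \leq C\|Z_{m+1}\|\,\|Z_m^{-1}\|^j \leq Cv_m(1+u_m)^{j+1}w_m^{j-1}. \qedhere
$$
\end{proof}

\section{Normal Forms for Almost Linear Maps}

In this section, $G_m = A_m + R_m$, $m \in \bbZ$, is an arbitrary sequence of maps with the linear parts $A_m$ defined above. We remove $R_m$ in three stages: at the origin, along the $x$-axis, and on a full neighborhood.

Write $\|\cdot\|_l$ for the $C^{l-1,1}$ norm. A sequence of maps fixing $0$ is {\it $l$-bounded} if the maps are defined on a disc of uniform radius and have uniformly bounded norms $\|\cdot\|_l$. A {\it change of coordinates} is a sequence $\Psi_m$ with $\Psi_m(0) = 0$ and $D_0\Psi_m = \id$. It replaces $G_m$ by $\Psi_{m+1}^{-1}\circ G_m\circ\Psi_m$. We shrink discs by uniform factors without comment. Conjugating by a homothety multiplies $D^lR_m$ by a small constant of our choice.

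\subsection{The conjugacy equation}

\begin{lem}\label{cohom}
Let $\mu_\pm$ and $\eta$ be as in Lemma \ref{mult}. Let $S_m$ be invertible operators on a Banach space, with $\|S_m\varphi\| = \mu_m\|\varphi\|$ for all $\varphi$. If $\|f_m\| \leq \eta^{|m|}$, then the equation
$$
S_m\varphi_{m+1} - \varphi_m = f_m, \qquad m \in \bbZ,
$$
has a solution with $\|\varphi_m\| \leq C\eta^{|m|}$. It is given by series that are linear in $(f_m)$ and dominated by geometric series.
\end{lem}

\begin{proof}
For $n \in \bbZ\cup\{\pm\infty\}$, the solution ``vanishing at time $n$'' is
$$
\varphi_m = -\sum_{m \leq i < n} S_m\cdots S_{i-1}f_i \quad (m \leq n),
\qquad
\varphi_m = \sum_{n \leq i < m} S_{m-1}^{-1}\cdots S_i^{-1}f_i \quad (m \geq n).
$$
The factor $\mu_i\eta^{|i+1|-|i|}$ equals $\mu_+\eta$ for $i \geq 0$ and $\mu_-/\eta$ for $i < 0$. By Lemma \ref{mult}, there are only three cases. If both values are less than $1$, take $n = +\infty$. If both exceed $1$, take $n = -\infty$. If $\mu_-/\eta < 1 < \mu_+\eta$, take $n = 0$. In each case, the terms decay geometrically as $i$ moves away from $m$.
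\end{proof}

\begin{lem}\label{formal}
If $(G_m)$ is $l$-bounded, then after a polynomial change of coordinates with uniformly bounded coefficients, the $(l-1)$-jet of $R_m$ at $0$ vanishes.
\end{lem}

\begin{proof}
Suppose that the terms of degree less than $j$ have been removed, where $2 \leq j < l$. Let $\varphi_m$ be a homogeneous polynomial map of degree $j$. Then $\id + \varphi_m$ removes the terms of degree $j$ if they equal $\varphi_{m+1}\circ A_m - A_m\varphi_m$. For each coefficient, this is the equation of Lemma \ref{cohom}, with a multiplier of degree $j$ and $\eta = 1$.
\end{proof}

\subsection{Flattening along the horizontal axis}

\begin{prop}\label{flat}
Let $l \geq 2$ and $\eta \in \{1, \omega^{l-2}\}$. Suppose that $\|R_m\|_l \leq C\eta^{|m|}$ and that the $(l-1)$-jet of $R_m$ at $0$ vanishes. Then after an $l$-bounded change of coordinates,
\begin{equation}\label{eq.flat}
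\|D^iR_m(x,y)\| \leq C\eta^{|m|}|y|^{l-i} \qquad\text{for } 0 \leq i \leq l,
\end{equation}
where the case $i = l$ is a Lipschitz bound on $D^{l-1}R_m$.
\end{prop}

\begin{proof}
Let $X_i$ be the Banach space of $C^{i-1,1}$ functions on $\bbR$ whose $(i-1)$-jet at $0$ vanishes, with norm $\|\varphi^{(i)}\|_\infty$. Let $X := \prod_{j=0}^{l-1}X_{l-j}^2$. By Lemma \ref{extend}, each $\varphi = (\varphi_j) \in X$ has an extension $\cE\varphi : \bbR^2 \to \bbR^2$, with vanishing $(l-1)$-jet at $0$, such that
$$
\partial_y^j\cE\varphi(x,0) = \varphi_j(x) \qquad\text{and}\qquad \|D^l\cE\varphi\|_\infty \leq C\|\varphi\|.
$$
Let $\cB$ be the set of sequences $\varphi_m \in X$ with $\|\varphi_m\| \leq \delta_0\eta^{|m|}$. We take $\delta_0$ so small that $\Psi_m := \id + \cE\varphi_m$ maps $[-2,2]^2$ into $[-3,3]^2$. After a homothety, $\|R_m\|_l \leq \delta\eta^{|m|}$ on $[-3,3]^2$, with $\delta$ as small as we like.

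Take a smooth function $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For a sequence in $\cB$, define
$$
f_{m,j}(x) := \chi(x)\,\partial_y^j(R_m\circ\Psi_m)(x,0) \qquad\text{for } 0 \leq j < l.
$$
By the chain rule, $f_{m,j} \in X_{l-j}^2$ and $\|f_{m,j}\| \leq C\delta\eta^{|m|}$. Consider the equations
\begin{equation}\label{eq.jets}
\beta_m^j\,\tilde\varphi_{m+1,j}(\alpha_mx) - A_m\tilde\varphi_{m,j}(x) = f_{m,j}(x).
\end{equation}
The operator $\varphi \mapsto \nu_m^{-1}\beta_m^j\varphi(\alpha_m\,\cdot)$ multiplies the norm of $X_{l-j}$ by $\alpha_m^{l-j}\beta_m^j/\nu_m$, which is a multiplier of degree $l$. So Lemma \ref{cohom} solves each component of \eqref{eq.jets}. If $\delta$ is small, the solution $\tilde\varphi$ lies in $\cB$.

Give $\cB$ the topology of locally uniform convergence of each $\varphi_{m,j}$. It is convex, and compact by the Arzel\`a--Ascoli theorem. If a sequence converges in $\cB$, then the corresponding maps $\Psi_m$ converge uniformly on $[-2,2]^2$. Being bounded in $\|\cdot\|_l$, they converge in $C^{l-1}$. Hence each $f_{m,j}$ converges uniformly. The tails of the series in Lemma \ref{cohom} are uniformly small, so $\varphi \mapsto \tilde\varphi$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point.

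At a fixed point, \eqref{eq.jets} says that $G_m\circ\Psi_m$ and $\Psi_{m+1}\circ A_m$ have the same $y$-derivatives of order less than $l$ along $[-1,1]\times\{0\}$. Therefore
$$
R'_m := \Psi_{m+1}^{-1}\circ G_m\circ\Psi_m - A_m = O(|y|^l).
$$
So all derivatives of $R'_m$ of order less than $l$ vanish on the $x$-axis. Each of the three composed maps differs from its linear part by $O(\eta^{|m|})$ in $\|\cdot\|_l$. Hence $\|R_m'\|_l \leq C\eta^{|m|}$, and Taylor's formula in $y$ gives \eqref{eq.flat}.
\end{proof}

\subsection{Summation along forward orbits}

\begin{prop}\label{sum}
Suppose that $\beta_+ < 1$ and that \eqref{eq.flat} holds. Let $1 \leq k < l$.
\begin{enumerate}[i)]
\item If $\eta\beta_+^{l-1} < \rho_+^{k-1}$, then a change of coordinates that is uniformly $C^k$-bounded, together with its inverse, removes the first component of $R_m$ and preserves \eqref{eq.flat} for $i \leq k$.
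\item If $\eta\beta_+^{l-1} < \rho_+^k$, then such a change of coordinates removes $R_m$ entirely.
\end{enumerate}
\end{prop}

\begin{proof}
Apply a homothety and cut off $R_m$ in the variable $x$. We may then assume that \eqref{eq.flat} holds on the strip $|y| \leq 1$, with a small $\delta$ in place of $C$. Fix $\sigma > 1$ close to $1$, and take $\delta \leq (\sigma-1)\beta_-$. Then $G_m$ preserves the strip, multiplies $|y|$ by at most $\sigma\beta_m < 1$, and satisfies $\|DG_m\| \leq \sigma\alpha_m$. Fix $m$, and write
$$
G^n := G_{m+n-1}\circ\dots\circ G_m,\qquad
B_n := \prod_{j=m}^{m+n-1}\sigma\beta_j,\qquad
P_n := \prod_{j=m}^{m+n-1}\rho_j^{-1}.
$$

We claim that $\|D^iG^n\| \leq CB_nP_n^i$ for $1 \leq i \leq k$. This is clear for $i = 1$. Assume it for all orders less than $i$. Since $B_n \leq 1$, the Fa\`a di Bruno formula gives
$$
\|D^iG^{n+1}\| \leq \sigma\alpha_{m+n}\|D^iG^n\| + CB_nP_n^i.
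$$
So the ratios $e_n := \|D^iG^n\|/(B_nP_n^i)$ satisfy $e_{n+1} \leq \rho_{m+n}^{i-1}e_n + C$, and they are bounded.

On the image of $G^n$, we have $|y| \leq B_n$, and hence $\|D^jR_{m+n}\| \leq \delta\eta^{|m+n|}B_n^{l-j}$. The same formula now yields
\begin{equation}\label{eq.term}
\|R_{m+n}\circ G^n\|_{C^k} \leq C\delta\,\eta^{|m+n|}B_n^lP_n^k.
\end{equation}
Let $R^1_m$ be the first component of $R_m$, and define
$$
h_m(x,y) := x + \sum_{n\geq0}(\alpha_m\cdots\alpha_{m+n})^{-1}R^1_{m+n}\circ G^n(x,y).
$$
The bounds that \eqref{eq.term} gives for consecutive terms have ratio $\sigma^l\mu_+\eta$ or $\sigma^l\mu_-/\eta$, apart from one bounded factor at time $0$. Here $\mu = \alpha^k\beta^{l-k}/\alpha = \beta^{l-1}\rho^{1-k}$ is a multiplier of degree $l$. In case i), both ratios are less than $1$ by Lemma \ref{mult}, if $\sigma$ is close to $1$. Thus $\|h_m - x\|_{C^k} \leq C\delta$. Shifting the index gives $h_{m+1}\circ G_m = \alpha_mh_m$.

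For small $\delta$, the maps $H_m := (h_m, y)$ are $C^k$-close to the identity and tangent to it at $0$. They conjugate $G_m$ to $(\alpha_mx,\ \beta_my + R_m^2\circ H_m^{-1})$. Since $H_m$ preserves $y$, the estimate \eqref{eq.flat} persists for $i \leq k$.

In case ii), the same series with $y, \beta, R^2$ in place of $x, \alpha, R^1$ also converges. It gives $h_m'$ with $h'_{m+1}\circ G_m = \beta_mh'_m$, and we take $H_m := (h_m, h_m')$.
\end{proof}

\section{Regular Charts and Invariant Manifolds}

In this section, we prove the positive results. We return to the regular orbit of Section \ref{sec.lin} and to the maps $G_m$ of Proposition \ref{linear}. Note that
\begin{equation}\label{eq.beta}
\text{\eqref{S} implies } \beta_+ \leq \rho^\gamma < 1.
\end{equation}

\subsection{Construction of the charts}

\begin{thm}\label{charts}
Let $1 \leq r < s$ and $\delta > 0$. There is a constant $C$, depending only on $\delta$ and uniform constants, such that the following holds with
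$$
\cK_m := CL^6\rho^{-4\epsilon|m|}\lambda^{-2\epsilon|m|}.
$$
For $-M \leq m \leq N$, there are $C^r$ charts $\Phi_m : (\cU_m, p_m) \to ((-1,1)^2, 0)$ with these properties.
\begin{enumerate}[i)]
\item The direction $D\Phi_m(E_{p_m})$ is vertical, $\cU_m \supset \bbD_{p_m}(\cK_m^{-1})$, and
$$
\|D^i\Phi_m\| \leq \cK_m^i, \qquad \|D^i\Phi_m^{-1}\| \leq C \qquad\text{for } 1 \leq i \leq r.
$$
\item For $m < N$, the chart $\Phi_{m+1}$ extends over $F(\cU_m)$, and $\Phi_{m+1}\circ F\circ\Phi_m^{-1}$ extends to a $C^r$ diffeomorphism $A_m + R_m$ of $\bbR^2$, where
$$
\|D^iR_m(x,y)\| \leq \delta\min\{1,|y|\}^{s-i} \qquad\text{for } 0 \leq i \leq r.
$$
\item If \eqref{S} holds and $\lambda^{(1-\epsilon)(s-1)} \leq \rho^{r-1+\epsilon(r+1)}$, then the first component of $R_m$ vanishes.
\item If \eqref{S} holds and $\lambda^{(1-\epsilon)(s-1)} \leq \rho^{r+\epsilon(r+2)}$, then $R_m = 0$.
\end{enumerate}
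\end{thm}

\begin{proof}
If only i) and ii) are required, apply Lemma \ref{formal} and Proposition \ref{flat} to $(G_m)$, with $l = s$ and $\eta = 1$.

Now assume \eqref{S}. Write $G_m = P_m + Y_m$, where $P_m$ is the Taylor polynomial of degree $s-1$, and put $\eta := \omega^{s-2}$. By Proposition \ref{linear}, the coefficients of $P_m$ are uniformly bounded, and $\|Y_m\|_{C^s} \leq C\eta^{|m|}$.

We first linearize the polynomials. By \eqref{eq.beta}, there is a uniform $l \geq s+2$ with $\beta_+^{l-1} < \rho_+^{s+1}$. The sequence $(P_m)$ is $l$-bounded. Apply to it Lemma \ref{formal}, Proposition \ref{flat} and Proposition \ref{sum} ii), with weight $1$ and $k = s+1$. We obtain a $C^{s+1}$-bounded change of coordinates $\Theta_m$ such that $\Theta_{m+1}^{-1}\circ P_m\circ\Theta_m = A_m$. Then
$$
\Theta_{m+1}^{-1}\circ G_m\circ\Theta_m - A_m
= \left(\int_0^1 D\Theta_{m+1}^{-1}(P_m + tY_m)\,dt\cdot Y_m\right)\circ\Theta_m.
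$$
This remainder has vanishing $(s-1)$-jet at $0$, and its $C^s$ norm is at most $C\eta^{|m|}$. So Proposition \ref{flat} applies with $l = s$ and weight $\eta$. Next, for any $e$,
$$
\eta\beta_+^{s-1}\rho_+^{-e} = \lambda^{(1-\epsilon)(s-1)}\rho^{-e-\epsilon(e+2)}\cdot\rho^{\gamma(e+1)}.
$$
This is less than $1$ for $e = r-1$ under the hypothesis of iii), and for $e = r$ under that of iv). Hence the corresponding part of Proposition \ref{sum} applies with $k = r$.

In each case, let $\Psi_m$ be the composition of all the changes of coordinates. Set $\Phi_m := t^{-1}\Psi_m^{-1}\circ Z_m$, where $t > 0$ is small and depends on $\delta$. Part i) follows from Proposition \ref{linear} i). The homothety multiplies the constant in \eqref{eq.flat} by $t^{s-1}$. Cutting off the remainder outside $[-2,2]^2$ gives ii), and preserves iii) and iv).
\end{proof}

For $s = r+1$, the inequality in iii) is \eqref{Q}. It implies \eqref{S}, because $r-1+\epsilon(r+1) \geq 2\epsilon r$. This proves the positive part of the Q-Linearization Theorem. The Linearization Theorem is iv) with $s$ large.

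\begin{rem}
By iv), condition \eqref{Q} also gives an exact linearization of class $C^{r-1}$ when $r \geq 2$. The constant $\cK_m$ grows with $m$ at the same rate as its counterpart in \cite{CLPY}. That one is stated with $L^3$ instead of $L^6$, and with neighborhoods of radius $\cK_m^{-2}$ instead of $\cK_m^{-1}$.
\end{rem}

\subsection{Stable manifolds}

For $N = \infty$, define
$$
W^{ss}(p) := \{q \;|\; \|F^n(q) - p_n\| = O(b_n) \text{ as } n \to +\infty\}.
$$

\begin{thm}\label{stable}
Assume \eqref{S} and $N = \infty$. There are $C^s$ arcs $W_m \ni p_m$, $m \geq 0$, tangent to $E_{p_m}$, such that $F(W_m) \subset W_{m+1}$ and
$$
W^{ss}(p) = \bigcup_{m\geq0}F^{-m}(W_m).
$$
The arc $W_0$ extends a distance at least $L^{-3}/C$ on each side of $p$. Its arclength parametrization $\Gamma$ satisfies $\|\Gamma^{(i)}\| \leq CL^{3(i-1)}$ for $1 \leq i \leq s$, and
$$
\|F^n(q) - p_n\| \leq Cb_n\|q-p\| \qquad\text{for } q \in W_0.
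$$
If moreover $\rho^{1-\epsilon} < \lambda^{2\epsilon}$, then $W^{ss}(p)$ is the set of points $q$ such that
\begin{equation}\label{eq.rate}
\limsup_{n\to+\infty}\tfrac1n\log\|F^n(q) - p_n\| \leq (1-\epsilon)\log\lambda.
\end{equation}
\end{thm}

\begin{proof}
We use the method of Perron and Irwin \cite{Ir}. Fix $\nu$ with $\beta_+ < \nu < \min\{1, \alpha_+\}$. Let $\cY$ be the space of sequences $z_n = (x_n, y_n)$, $n \geq 0$, with norm $\sup\nu^{-n}\|z_n\|$. For $m \geq 0$, consider the map
$$
(z_n) \mapsto \big(y_0,\ (z_{n+1} - G_{m+n}(z_n))_{n\geq0}\big) \in \bbR\times\cY.
$$
It is $C^s$ on a ball of $\cY$, with uniform bounds. Indeed, for $j \geq 2$, the $n$th entry of its $j$th derivative has weighted norm $O(\nu^{(j-1)n})$. Its derivative at $0$ has a uniformly bounded inverse, found by solving forward for $y_n$ and backward for $x_n$.

By the inverse function theorem, the orbits of $(G_{m+n})_n$ in a small uniform ball of $\cY$ are parametrized by $y_0$. Their initial points lie on a graph $x = g_m(y)$, with $\|g_m\|_{C^s} \leq C$ and $g_m(0) = g_m'(0) = 0$. Shifting a sequence does not increase its norm. Hence, over a uniform interval, $G_m$ maps the graph of $g_m$ into that of $g_{m+1}$. Let $W_m$ be the image of this graph under $Z_m^{-1}$.

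Along these orbits, $|x_n| \leq Cy_n^2$ and $y_{n+1} = \beta_+y_n(1+O(\nu^n))$. So $|y_n| \leq C\beta_+^n|y_0|$. By \eqref{eq.uvw} and \eqref{eq.beta}, $u_n\beta_+^n \leq C$. Therefore, for $m = 0$,
$$
\|Z_n^{-1}z_n\| \leq Cw_n(u_n|x_n| + |y_n|) \leq Cw_n\beta_+^n|y_0| = CL^{-3}b_n|y_0|.
$$
The same computation for general $m$ gives $F^{-m}(W_m) \subset W^{ss}(p)$. The arc $W_0$ is parametrized by $L^{-3}\big((0,y) + g_0(y)(1/v_0, \tau_0)\big)$, and the vector $(1/v_0, \tau_0)$ is uniformly bounded. The estimates on $W_0$ follow.

Conversely, let $q \neq p$ satisfy \eqref{eq.rate}, as every point of $W^{ss}(p)$ does. Let $q_n$ be the coordinate vector of $F^n(q)$ at $p_n$. For large $n$, we have $q_{n+1} = (D_0T_n + \Delta_n)q_n$, where $\|\Delta_n\| \leq C\|q_n\|$. Thus $z_n := Z_nq_n$ satisfies $z_{n+1} = (A_+ + \Delta'_n)z_n$, where
$$
\|\Delta'_n\| \leq CL^2\omega^{-n}\|q_n\| \leq \beta_+^{n+o(n)}
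$$
by Proposition \ref{linear} i). These errors are summable. So the cone $|y| \leq |x|$ is forward invariant for large $n$, and there are two cases.

If $z_n$ eventually lies in the cone, then $|x_n| \geq c\,\alpha_+^n$ for some $c > 0$. The first coordinate of $q_n$ is $L^{-4}a_nx_n/\alpha_+^n$, so $\|q_n\| \geq c'a_n$. This is impossible for $q \in W^{ss}(p)$, since $b_n/a_n \to 0$. It also contradicts \eqref{eq.rate} if $\rho^{1-\epsilon} < \lambda^{2\epsilon}$, since $a_n \geq L^{-2}(\lambda^{1+\epsilon}/\rho^{1-\epsilon})^n$.

Otherwise, $|x_n| \leq |y_n| = O(\beta_+^n)$ for large $n$. Then the tails of $(z_n)$ tend to $0$ in $\cY$, so $F^m(q) \in W_m$ for large $m$.
\end{proof}

\subsection{Center manifolds}

Let $s = r+1$, and define $W^c(p_m) := \Phi_m^{-1}(\{y = 0\})$. By Theorem \ref{charts} i) and ii), these $C^r$ curves exist for all values of the parameters, are locally invariant, and are transverse to $E_{p_m}$. The length of $W^c(p)$ is bounded below, and the $C^r$ norm of its arclength parametrization is bounded above, in terms of $L$ and uniform constants.

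\begin{thm}\label{center}
Assume \eqref{C}. There is a uniform $\sigma_0 < 1$ with the following property. Let $0 \leq n \leq M$. Let $\Gamma$ be a curve through $p_{-n}$ that is a graph $y = g(x)$ in the coordinates at $p_{-n}$, with $|g^{(i)}(0)| \leq K$ for $1 \leq i \leq r$. Then the $r$-jets at $p$ of $F^n(\Gamma)$ and $W^c(p)$, viewed as graphs, differ by at most $C'\sigma_0^n$. The constant $C'$ depends only on $K$, $L$ and uniform constants.
\end{thm}

\begin{proof}
Here $C$ may depend on $K$. We have $\beta_-/\alpha_- = \rho_- < \rho^\gamma$. For $r \geq 2$, \eqref{C} gives
$$
\beta_-\alpha_-^{-r} = \lambda^{-(1+\epsilon)(r-1)}\rho^{r-\epsilon(3r-2)}\rho^{\gamma(2r-1)} < \rho^\gamma.
$$
So there is $\sigma < \rho^\gamma$ with $\beta_-\alpha_-^{-i} < \sigma$ for all $1 \leq i \leq r$.

For $-n \leq m \leq 0$, write $F^{m+n}(\Gamma)$ and $W^c(p_m)$ as graphs in the coordinates given by $Z_m$. Let $k_i(m)$ and $k_i^*(m)$ be their Taylor coefficients. The numbers $k_i^*(m)$ are uniformly bounded, and $k_1^*(m) = 0$.

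At time $m = -n$, the first graph is that of $x \mapsto -\tau_mx + w_m^{-1}g(w_mx/v_m)$. By \eqref{eq.uvw},
$$
|k_1(-n)| \leq Cu_{-n}
\qquad\text{and}\qquad
|k_i(-n)| \leq Cw_{-n}^{i-1}u_{-n}^i \leq C \quad (2 \leq i \leq r).
$$
We have $k_1(m) = k_1(-n)\hat d_m/\hat d_{-n}$, and $\Sigma_m$ is increasing. Hence
$$
|k_1(m)| \leq Cu_m \qquad\text{and}\qquad |k_1(m)| \leq C\rho^{-\gamma n}\sigma^{m+n}.
$$

For $i \geq 2$, both sequences of coefficients obey a recursion
$$
k_i(m+1) = \beta_-\alpha_-^{-i}k_i(m) + \Pi_{i,m}\big(k_1(m), \dots, k_{i-1}(m)\big).
$$
It is obtained by inverting the first component of $G_m$ along the graph and substituting into the second. Thus $\Pi_{i,m}$ is a polynomial, and each of its terms contains a nonlinear Taylor coefficient of $G_m$. Its degree in $k_1$ is at most $2i-1$, because the coefficient of $x^j$ in the inverted series has degree at most $2(j-1)$. By Proposition \ref{linear} ii), $\Pi_{i,m}$ and its gradient are bounded by $C$ when $|k_1| \leq Cu_m$ and the other variables are bounded.

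By induction on $i \geq 2$, we obtain first $|k_i(m)| \leq C$, and then
$$
|k_i(m) - k_i^*(m)| \leq C\rho^{-\gamma n}\sigma^{m+n}.
$$
Take $m = 0$ and $\sigma_0 := \sigma\rho^{-\gamma}$, and return to the original coordinates by $Z_0^{-1}$.
\end{proof}

\section{Sharpness}

In this section, we show that \eqref{S}, \eqref{C} and \eqref{Q} are necessary. The examples share one mechanism: $d_m$ passes quickly from one extreme allowed by \eqref{eq.reg} to the other, and a single nonlinear map is applied afterwards.

\subsection{Model orbits}

Suppose that one of the three conditions fails. Fix $\epsilon' \in (0,\epsilon)$ so close to $\epsilon$ that it also fails for $\epsilon'$. Put
$$
\beta := \lambda^{1-\epsilon'},\qquad \alpha := \beta\rho^{-1-\epsilon'},\qquad
\tilde\beta := \lambda^{1+\epsilon'},\qquad \tilde\alpha := \tilde\beta\rho^{-1-\epsilon'}.
$$
If the failing condition is \eqref{S} or \eqref{Q}, then $\alpha > 1$. For a large integer $J$, let
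$$
B := \diag(\alpha,\beta),\qquad \tilde B := \diag(\tilde\alpha,\tilde\beta),\qquad B' := \diag(\rho^{2\epsilon'J}, 2).
$$
Let $S(x,y) := (x, x+y)$. Let $Q$ be a map tangent to the identity at $0$; unless stated otherwise, $Q(x,y) := (x+y^2, y)$. For a large multiple $n$ of $J$, write
$$
(B')^{n/J} = \diag(U,V), \qquad\text{so that}\qquad U = \rho^{2\epsilon'n},\quad V = 2^{n/J}.
$$
We consider two sequences of maps, listed in chronological order:
\begin{itemize}
\item the {\it forward model} $B^n,\ S,\ (B')^{n/J},\ Q,\ B^\infty$, with time $0$ at the beginning;
\item the {\it backward model} $(B')^{n/J},\ Q,\ \tilde B^n$, with time $0$ at the end.
\end{itemize}

For large $J$, both are regular along the vertical direction, with $L$ independent of $n$. Indeed, $\log b_m$ and $\log d_m$ are affine on each block, so it suffices to check the ends of the blocks and the final slopes. In the forward model, $(b_m, d_m)$ equals $(\beta^n, \rho^{(1+\epsilon')n})$ at time $n$, and $(V\beta^n, V\rho^{(1-\epsilon')n})$ at time $n+n/J+2$. For large $J$ and $n$, these values satisfy \eqref{eq.reg} with $L = 1$. In the backward model, the same holds for $(1/b_{-m}, 1/d_{-m})$, with $\tilde\beta$ in place of $\beta$.

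\begin{lem}\label{realize}
Suppose that $Q$ is independent of $n$, or tends to the identity in $C^{r+1}$. In the forward case, suppose that $\alpha > 1$. Then the model is realized, on neighborhoods of uniform size of an orbit, by a $C^\infty$ diffeomorphism $F$ of a disc $\Omega$ with $F(\Omega) \Subset \Omega$. As $n \to \infty$, these maps converge in $C^\infty$ or in $C^{r+1}$, respectively. In the forward case, the orbit is $(\infty,\infty)$-times regular.
\end{lem}

\begin{proof}
Consider the forward model. Choose distant points $o_1, o_2, o_3$. Near the squares $o_i + [-1,1]^2$, let $F_*$ fix $o_i$ and act by $B$, $B'$ and $B$ respectively. Put
$$
q_1 := o_1 + (\sqrt\alpha, 0),\quad q_1' := o_2 + (\tfrac12, 0),\quad
q_2 := o_2 + (0, \tfrac32),\quad q_2' := o_3 + (0, \sqrt\beta).
$$
For small $z$, set $F_*(q_1+z) := q_1' + Sz$ and $F_*(q_2+z) := q_2' + (\lim Q)(z)$. These five orientation-preserving embeddings have disjoint domains and disjoint images. By the disc theorem \cite{Pa}, they extend to a diffeomorphism of $\bbR^2$ that equals $z/2$ near infinity. Let $\Omega$ be a large disc.

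Using fixed cutoffs, modify $F_*$ near $q_1$ and $q_2$ so that
$$
F(q_1+z) = q_1' + (0, \tfrac3{2V}) + Sz
\qquad\text{and}\qquad
F(q_2 + (\tfrac U2, 0) + z) = q_2' + Q(z).
$$
These modifications tend to $0$. The orbit of $p := o_1 + (\alpha^{1/2-n}, 0)$ realizes the model, and its past follows $B$. For the backward model, omit $o_1$ and $q_1$, use $\tilde B$ and $\sqrt{\tilde\beta}$ at $o_3$, and start the orbit at $q_1' + (0, \frac3{2V})$.
\end{proof}

\subsection{Stable and center manifolds}

\begin{thm}\label{sharp s}
Suppose that \eqref{S} fails.
\begin{enumerate}[i)]
\item There is a $C^\infty$-convergent sequence of diffeomorphisms of a disc into itself, with points $p$ that are forward regular with a common $L$, such that $W^{ss}(p)$ turns by a right angle along an arc from $p$ whose length tends to $0$.
\item There are a diffeomorphism $F$ defined on a disjoint union of unit discs $\bbD_{p_m}(1)$, $m \geq 0$, and a direction along which $p = p_0$ is forward regular, with the following properties. All derivatives of $F^{\pm1}$ are bounded. No $C^2$ arc with $p$ in its interior stays in these discs under iteration.
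\end{enumerate}
\end{thm}

\begin{proof}
Here $U/\beta^n \to 0$. The word $B^n, S, (B')^{n/J}, Q$ sends $(x,y)$ to a point with first coordinate
\begin{equation}\label{eq.fold}
U(w - \beta^ny) + V^2w^2, \qquad\text{where } w := \alpha^nx + \beta^ny.
\end{equation}

i) Use the forward model. The expression \eqref{eq.fold} vanishes on the arc
$$
t \mapsto UV^{-2}\big(-\alpha^{-n}t^2,\ \beta^{-n}(t+t^2)\big), \qquad -\tfrac12 \leq t \leq 0.
$$
The iterates of this arc stay within $O(U/\beta^n)$ of the orbit, and end on the stable axis of $B$. So it lies in $W^{ss}(p)$. Its length is $O(U/\beta^n)$. It is vertical at $t = 0$ and horizontal at $t = -\frac12$.

ii) Concatenate the above words for $n = n_1, n_2, \dots$, and let these maps act on distant unit discs. The orbit of the center is regular, since \eqref{eq.reg} holds with $L = 1$ at the end of each word. Let $t_i$ be the starting time of the $i$th word, and let $U_i$ be its value of $U$.

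Consider an orbit that stays in the discs, and let $(x_i, y_i)$ be its position at time $t_i$. Then $|x_i| \leq \alpha^{-n_i}$. By \eqref{eq.fold}, $x_{i+1} \geq -U_i\beta^{n_i}y_i - U_i^2/4$. We require $\alpha^{-n_{i+1}} \leq U_i^2/4$, and obtain $y_i \geq -U_i/\beta^{n_i}$.

Let $K_i \geq i$ bound the $C^2$ norms of $F^{t_i}$ near $p$ and of its inverse near $p_{t_i}$, on discs of radius $1/K_i$. It depends only on $n_1, \dots, n_{i-1}$. Choose $n_i$ so large that $(x_i, y_i)$ must lie in the half-strip
$$
\{|x| \leq K_i^{-6},\ y \geq -K_i^{-6}\}.
$$
Let $\Gamma$ be a unit-speed $C^2$ arc with $\Gamma(0) = p$. For large $i$, we have $F^{t_i}(\Gamma(\pm K_i^{-4})) = \pm e_i + O(K_i^{-6})$, where $\|e_i\| \geq K_i^{-5}$. These two points cannot both lie in the half-strip.
\end{proof}

\begin{thm}\label{sharp c}
Suppose that \eqref{C} fails. There is a $C^\infty$-convergent sequence of diffeomorphisms of a disc into itself, with points $p$ that are $M$-times backward regular with a common $L$, such that the following holds. For the line $\Gamma$ of slope $1$ through $p_{-M}$, the $r$-jet of $F^M(\Gamma)$ at $p$ is unbounded along the sequence.
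\end{thm}

\begin{proof}
Use the backward model, with $M = n + n/J + 1$. The maps $(B')^{n/J}$ and $Q$ send the diagonal to the parabola $x = (U/V)y + y^2$. In the expansion of $y$ as a function of $x$, the coefficient of $x^r$ is a nonzero integer multiple of $(V/U)^{2r-1}$. The map $\tilde B^n$ multiplies it by $(\tilde\beta/\tilde\alpha^r)^n$. So its absolute value becomes at least
$$
\big(\rho^{r-\epsilon'(3r-2)}\lambda^{-(1+\epsilon')(r-1)}\big)^n \longrightarrow \infty. \qedhere
$$
\end{proof}

If $\alpha > 1$, as happens when $\rho = \lambda$, we may keep the saddle $o_1$ in this example. Then $M = \infty$, and the horizontal lines in the distant past have the same image at $p$ as the diagonal above.

\subsection{Q-linearization}

The next statement excludes charts with the bounds of Theorem \ref{charts}, and also those of \cite[Theorem 6.1 and Lemma 6.2]{CLPY}. Put $\kappa := \rho^{4\epsilon}\lambda^{2\epsilon}$.

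\begin{thm}\label{sharp q}
Let $r \geq 2$. Suppose that \eqref{Q} fails and that $\epsilon \leq \frac1{40}\min\{1,\theta^2\}$. There is a $C^{r+1}$-convergent sequence of diffeomorphisms of a disc into itself, with points $p$ that are $(\infty,\infty)$-times regular with a common $L$, such that the following holds.

Let $C_0 \geq 1$ and $\cK_m := C_0\kappa^{-m}$. For all but finitely many maps of the sequence, there are no $C^r$ charts $\Phi_m$ on $\bbD_{p_m}(\cK_m^{-2})$, $m \geq 0$, such that:
\begin{enumerate}[i)]
\item $\Phi_m(p_m) = 0$, the direction $D\Phi_m(E_{p_m})$ is vertical, $\|(D_{p_m}\Phi_m)^{-1}\| \leq C_0$, and $\|D^i\Phi_m\| \leq \cK_m^i$ for $1 \leq i \leq r$;
\item the first components $\pi_m$ of $\Phi_m$ satisfy $\pi_{m+1}\circ F = f_m\circ\pi_m$ wherever both sides are defined, for some injective functions $f_m$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\phi \in C_c^\infty(\bbR)$ with $\phi(t) = t^{2r}$ on $[-1,1]$. Use the forward model with
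$$
Q(x,y) := \big(x + \beta^{(r+1)n}\phi(y/(V\beta^n)),\ y\big).
$$
This map tends to the identity in $C^{r+1}$, so Lemma \ref{realize} applies. Suppose that the charts exist for arbitrarily large $n$. Below, constants may depend on $C_0$ but not on $n$.

\medskip
\noindent{\it Choice of scales.}
Put $\theta_1 := (1-\epsilon)\theta$ and $\theta_2 := \epsilon(4+2\theta)$, so that $\beta \leq \rho^{\theta_1}$ and $\kappa = \rho^{\theta_2}$. The bound on $\epsilon$ gives
$$
\theta_2(2\theta_1 + 3 + 3\epsilon) \leq 31\epsilon\max\{1,\theta^2\} \leq \tfrac{31}{40}\theta^2 < \theta_1^2.
$$
Equivalently,
\begin{equation}\label{eq.room}
\theta_1(\theta_1 - 2\theta_2) > 3(1+\epsilon)\theta_2.
\end{equation}
In particular, $\beta < \kappa^2$. Set $\Lambda := (\alpha/\beta)^n$ and $\delta := \beta^{rn}/U$. Then $\delta \to 0$. Since \eqref{Q} fails for $\epsilon'$, we have $\Lambda^{1-r} = o(\delta)$.

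For an integer $n'' \geq 0$, put
$$
T := n + n/J + 2 + n'',\qquad W := \alpha^{n''}U\beta^n,\qquad H := \beta^{n''}V\beta^n.
$$
Let $n''$ be the largest integer for which $W \leq \kappa^{2T}/n$. It exists when $J$ and $n$ are large, because $\beta < \kappa^2$ and $\alpha > 1$. With $T_0 := n + n''$, maximality gives
$$
\rho^{\theta_1T_0 - (1+\epsilon)n''} \geq W \geq \rho^{2\theta_2T_0 + O(n/J)}.
$$
So $(1+\epsilon)n'' \geq (\theta_1 - 2\theta_2)T_0 - O(n/J)$. Let $\varkappa := \cK_TH/W$. By \eqref{eq.room}, for large $J$,
$$
\varkappa/\beta^n \leq \rho^{\theta_1n'' - 3\theta_2T_0 - O(n/J)} \longrightarrow 0.
$$
Hence $H \leq W$ and $\varkappa^r = o(\delta)$.

\medskip
\noindent{\it Rescaling.}
Let $|x|, |y| \leq c$, where $c$ is a small constant. Direct computation gives
$$
F^T(x/\Lambda, y) = (WX, HY),
$$
where
$$
(X,Y) = \Xi(x,y) := \big(x + \delta(x+y)^{2r},\ x+y\big).
$$
Up to time $T$, this orbit stays in the discs $\bbD_{p_m}(\cK_m^{-2})$. Indeed, its distance from $p_m$ is $O(c\beta^m)$ on the first block, and $O(cV\beta^n)$ on the middle block. On the last block, its vertical coordinate contracts by $\beta$, and its horizontal coordinate is $O(W)$.

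By i), we have $\partial_y\pi_m(0) = 0$ and $|\partial_x\pi_m(0)| \geq 1/C_0$. Define
$$
h(x,y) := \frac{\Lambda\,\pi_0(x/\Lambda, y)}{\partial_x\pi_0(0)}
\qquad\text{and}\qquad
g(X,Y) := \frac{\pi_T(WX, HY)}{W\,\partial_x\pi_T(0)}.
$$
Then $\partial_x^ih = O(\Lambda^{1-i})$, so $h(\cdot,0)$ tends to the identity in $C^r$. For $2 \leq i \leq r$, we have $\|D^ig\| = O((\cK_T^2W)^{i-1}) \to 0$, so $g \to X$ in $C^r$. Also, $\partial_Y^ig = O(\varkappa^i)$ for $1 \leq i \leq r$.

By ii), $g\circ\Xi$ is an injective function of $h$. Since $g\circ\Xi \to x$ in $C^r$, on a smaller fixed square we have $h = \psi\circ g\circ\Xi$, where
$$
\psi := h(\cdot,0)\circ\big(g\circ\Xi(\cdot,0)\big)^{-1} \longrightarrow \id \quad\text{in } C^r.
$$
The function $\tilde g := \psi\circ g$ satisfies $\partial_X\tilde g \to 1$ and $\partial_Y^r\tilde g = O(\varkappa^r)$. By the mean value theorem,
$$
h(x,y) = \tilde g(x, x+y) + \delta(x+y)^{2r} + o(\delta).
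$$

Apply the finite difference operator $\Delta_x^r\Delta_y^r$, with a small fixed step $t$. The left side gives $O(\Lambda^{1-r}) = o(\delta)$. The first term on the right gives $O(\varkappa^r) = o(\delta)$. The second term gives $(2r)!\,t^{2r}\delta$. This is a contradiction.
\end{proof}

\appendix

\section{Extension Lemma}

We need a one-variable form of Whitney's extension theorem. The formula is classical; compare \cite[Section 1.3]{Ho}. The spaces $X_i$ are those of Proposition \ref{flat}.

\begin{lem}\label{extend}
Let $\psi \in C_c^\infty(\bbR)$ satisfy $\int\psi = 1$ and $\int t^i\psi(t)\,dt = 0$ for $1 \leq i < l$. For $\varphi_j \in X_{l-j}$, $0 \leq j < l$, define
$$
\cE\varphi(x,y) := \sum_{j=0}^{l-1}\frac{y^j}{j!}\int\varphi_j(x+ty)\psi(t)\,dt.
$$
Then $\cE\varphi$ is $C^{l-1,1}$, and $\|D^l\cE\varphi\|_\infty \leq C\max_j\|\varphi_j\|$. Its $(l-1)$-jet at $0$ vanishes, and $\partial_y^j\cE\varphi(x,0) = \varphi_j(x)$ for $j < l$.
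\end{lem}

\begin{proof}
Write $I_j[\varphi,\psi] := y^j\int\varphi(x+ty)\psi(t)\,dt$. For $j \geq 1$, integration by parts gives
$$
\partial_xI_j[\varphi,\psi] = -I_{j-1}[\varphi,\psi'],
\qquad
\partial_yI_j[\varphi,\psi] = I_{j-1}[\varphi,\ j\psi - (t\psi)'].
$$
For $j = 0$, the two derivatives are $I_0[\varphi',\psi]$ and $I_0[\varphi',t\psi]$. So each weak derivative of order $l$ of $I_j[\varphi_j,\psi]$ has the form $I_0[\varphi_j^{(l-j)},\tilde\psi]$, for a fixed $\tilde\psi \in C_c^\infty(\bbR)$. This proves the bound.

By Taylor's formula and the moment conditions, $I_0[\varphi_j,\psi] = \varphi_j(x) + O(|y|^{l-j})$. Hence $\cE\varphi = \sum_j\varphi_j(x)y^j/j! + O(|y|^l)$, which gives the remaining claims.
\end{proof}

\begin{thebibliography}{CLPY}

\bibitem[ClP]{ClP} V. Climenhaga and Ya. Pesin, {\it Hadamard--Perron theorems and effective hyperbolicity}, Ergodic Theory Dynam. Systems 36 (2016).

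\bibitem[CLPY]{CLPY} S. Crovisier, M. Lyubich, E. Pujals and J. Yang, {\it Quantitative estimates on invariant manifolds for surface diffeomorphisms}, arXiv:2411.13286.

\bibitem[CP]{CP} S. Crovisier and E. Pujals, {\it Strongly dissipative surface diffeomorphisms}, Comment. Math. Helv. 93 (2018); arXiv:1608.05999.

\bibitem[DTZ]{DTZ} D. Dragi\v{c}evi\'c, X. Tang and W. Zhang, {\it Takens theorem for nonautonomous partially hyperbolic dynamical systems}, arXiv:2310.10535.

\bibitem[GK]{GK} M. Guysinsky and A. Katok, {\it Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998).

\bibitem[HL]{HL} M. Holland and S. Luzzatto, {\it Stable manifolds under very weak hyperbolicity conditions}, J. Differential Equations 221 (2006); arXiv:math/0502236.

\bibitem[Ho]{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

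\bibitem[Ir]{Ir} M. C. Irwin, {\it On the stable manifold theorem}, Bull. London Math. Soc. 2 (1970).

\bibitem[KS]{KS} B. Kalinin and V. Sadovskaya, {\it Normal forms for non-uniform contractions}, J. Mod. Dyn. 11 (2017); arXiv:1604.03963.

\bibitem[Ly]{Ly} A. M. Lyapunov, {\it Probl\`eme g\'en\'eral de la stabilit\'e du mouvement}, Ann. Fac. Sci. Toulouse 9 (1907).

\bibitem[Pa]{Pa} R. Palais, {\it Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960).

\bibitem[Pe]{Pe} Ya. Pesin, {\it Families of invariant manifolds corresponding to nonzero characteristic exponents}, Math. USSR-Izv. 10 (1976).

\bibitem[Ste]{Ste} S. Sternberg, {\it On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958).

\bibitem[Sto]{Sto} D. Stowe, {\it Linearization in two dimensions}, J. Differential Equations 63 (1986).

\bibitem[Ts]{Ts} M. Tsujii, {\it Non-stationary normal coordinates on neighborhoods of Pesin stable manifolds}, arXiv:2602.05188.

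\end{thebibliography}

\end{document}
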